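\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{The binomial form of Pl\"unnecke's inequality via minimal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp form of Pl\"unnecke's inequality for a summand of given size, in which ratios of binomial coefficients replace powers, and we determine when equality can hold. The proof uses Kempf-Ness metrics on graded modules over a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pl\"unnecke's inequality and its binomial form}

Let $A$ and $B$ be finite non-empty subsets of an abelian group $G$, and write $jB$ for the set of sums of $j$ elements of $B$, with $0B=\{0\}$. The \emph{magnification ratios} of $A$ and $B$ are the numbers
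$$D_j=\min_{\emptyset \neq X \subseteq A} \frac{|X+jB|}{|X|} \quad \hbox{for $j \geq 1$,}$$
and Pl\"unnecke's inequality \cite{Plu} states that
\begin{equation} \label{plunnecke}
D_j \leq D_i^{j/i} \quad \hbox{for all $j \geq i$.}
\end{equation}
Its right-hand side is exponential in $j$, whereas $|X+jB|$ is eventually a polynomial in $j$ \cite{Kho}, of degree less than $|B|$. The problem we address is to find the inequality that should replace \eqref{plunnecke} when the size of $B$ is known.

Fix an integer $n \geq 2$. For $0<s \leq \infty$ put
$$r_d(s)=1+\frac{n-1}{s+d} \quad \text{and} \quad F_j(s)=r_0(s) r_1(s) \cdots r_{j-1}(s),$$
so that $F_j(\infty)=1$, and for finite $s$
$$F_j(s)=\binom{s+j+n-2}{n-1} \Big/ \binom{s+n-2}{n-1}.$$
For $j \geq 1$, every real number that is at least $1$ equals $F_j(s)$ for exactly one $s$. Our main result is

\begin{theorem} \label{main}
Suppose $|B| \leq n$ and $D_i \leq F_i(s)$. Then $D_j \leq F_j(s)$ for all $j \geq i$. More precisely, if $X \subseteq A$ attains the minimum defining $D_i$, then
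$$|X+C+jB| \leq F_j(s) \, |X+C| \quad \hbox{for all $j \geq i$ and all finite $C \subseteq G$.}$$
\end{theorem}

The factors $r_d(s)$ decrease with $d$, so the theorem implies \eqref{plunnecke}, and it is strictly stronger whenever $D_i>1$ and $j>i$. For example, if $|B|=11$ and $|A+B| \leq 2|A|$, then \eqref{plunnecke} gives $D_{100} \leq 2^{100}$, counting multisets gives $D_{100} \leq \binom{110}{10} \approx 4.7 \cdot 10^{13}$, and the theorem gives $D_{100} \leq \binom{119}{10}/\binom{19}{10} \approx 1.2 \cdot 10^{9}$. The last bound is attained.

To describe the extremal sets, we say that $B$ has \emph{distinct $d$-fold sums} if different multisets of $d$ elements of $B$ have different sums.

\begin{theorem} \label{equality}
Suppose $|B|=n$, $0<s<\infty$, and $1 \leq i<j$.
\begin{itemize}
\item[(a)] If $s$ is an integer, $B$ has distinct $(s+j-1)$-fold sums, and $A=(s-1)B$, then $D_d=F_d(s)$ for all $1 \leq d \leq j$.
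\item[(b)] If $D_i=F_i(s)$ and $D_j=F_j(s)$, then $s$ is an integer, $B$ has distinct $(s+j-1)$-fold sums, and $A$ contains a translate of $(s-1)B$.
\end{itemize}
\end{theorem}

Taking $B$ to be the standard basis of $\ZZ^n$ shows that for integral $s$, Theorem \ref{main} is best possible for all $n$, $i$ and $j$. For non-integral $s$ we do not determine the exact extremal value of $D_j$. In that case the example with parameter $\lceil s \rceil$ satisfies the hypothesis of Theorem \ref{main} and has
$$D_j \geq F_j(s+1)=F_j(s) \, r_j(s)/r_0(s).$$
So our bound exceeds the truth by a factor less than $\min(r_0(s),1+j/s)$, which is bounded independently of $j$.

For sets of integers the theorem also gives an estimate in which $|B|$ does not appear:

\begin{corollary}
If $G$ is torsion-free, there is a non-empty $X \subseteq A$ with
$$|X+jB| \leq |X| \prod_{d=0}^{j-1} \frac{|A+B|+d}{|A|+d} \quad \hbox{for all $j \geq 1$.}$$
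\end{corollary}
\begin{proof}
We may assume $|B| \geq 2$. In a torsion-free group $|A+B| \geq |A|+|B|-1$, so Theorem \ref{main} applies with $i=1$, $n=|A+B|-|A|+1$ and $s=|A|$.
\end{proof}

\subsection{Commutative graphs, Hilbert functions, and metrics}

Pl\"unnecke proved \eqref{plunnecke} for a class of layered graphs, now called commutative graphs, and Ruzsa \cite{Ruz} made it a basic tool of additive combinatorics. Petridis \cite{Pet2} found a short proof for sumsets by working with a subset of minimal growth ratio, as we will also do. His argument gives the case $i=1$ of Theorem \ref{main} with $D_1^j$ in place of $F_j(s)$.

The question of sharpness was taken up by Petridis in \cite{Pet1}, where he constructed arbitrarily long commutative graphs attaining equality in \eqref{plunnecke}. Thus Theorem \ref{main} cannot be deduced from the axioms for commutative graphs. In Sections 3 and 4 of \cite{Pet3} he pointed out that \eqref{plunnecke} is not optimal for the graphs arising from sumsets: when $|A+B|=|A||B|$, counting multisets does better. That count is the case $s=1$ of Theorem \ref{main}, while \eqref{plunnecke} is its limit as $n \to \infty$ with $D_i$ fixed. Staps \cite{Sta} showed that Pl\"unnecke's inequality is strict for sets with doubling constant larger than $1$. For $A=\{0\}$, where $D_j=|jB|$, Eliahou and Mazumdar \cite{ElMa} improved \eqref{plunnecke} by means of Macaulay's theorem on Hilbert functions. To our knowledge, no sharp bound for general $A$ had been proved, and we have not found the formula above stated as a conjecture.

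Like Eliahou and Mazumdar, we pass to graded modules over a polynomial ring. We then equip a three-step piece of the module with a Kempf-Ness metric, in which the gap between the two sides of the desired inequality is a sum of squared norms of twisted commutators (Theorem \ref{identity}). The technique of computing the commutators of operators with their adjoints in such a metric, by rearranging traces, is used by Griffeth in Section 2 of \cite{Gri} for modules over Cherednik algebras. It is a finite-dimensional counterpart of L\"ubke's proof \cite{Lub} of the Chern class inequality for Hermite-Einstein bundles.

Because the argument applies to arbitrary graded modules, it also gives a Bogomolov inequality for stable modules (Theorem \ref{bogomolov}). Over $\CC$, it sharpens Lecouvey's linear analog \cite{Lec} of Pl\"unnecke's inequality (Corollary \ref{linear}).

\subsection{Prerequisites}

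Apart from linear algebra, the proofs use one published result: King's version for quivers of the Kempf-Ness theorem. It is stated as Lemma \ref{king}.

\subsection{Use of AI}

This text, including its proofs, was produced by an AI system. No step depends on a machine computation.

\section{Minimal metrics and the commutator identity}

\subsection{Metrics}

By a \emph{metric} on a finite-dimensional $\CC$-vector space we mean a positive definite Hermitian form, and we write $x^*$ for the adjoint of a linear map $x$ between spaces with metrics. For families $u=(u_{kl})$ and $v=(v_{kl})$ of endomorphisms of such a space, indexed by $1 \leq k,l \leq n$, we put
$$\langle u,v \rangle=\sum_{k,l} \tr(u_{kl}^* v_{kl}) \quad \text{and} \quad |u|^2=\langle u,u \rangle.$$
For a single linear map we likewise write $|x|^2=\tr(x^*x)$.

Suppose that $V$ has a metric and that the images of $x_1,\dots,x_n:V \to W$ span $W$. Then $W$ is isomorphic to the orthogonal complement of the kernel of the resulting map $V^{\oplus n} \to W$. This gives $W$ a metric, the \emph{quotient metric}, for which $\sum_k x_k x_k^*=1$ on $W$.

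\subsection{Minimal metrics}

A representation $V$ of a finite quiver consists of a finite-dimensional $\CC$-vector space $V_v$ for each vertex $v$ and a linear map $x_a:V_v \to V_w$ for each arrow $a:v \to w$. Given rational numbers $\theta_v$, put $\theta(V)=\sum_v \theta_v \dim V_v$. We say $V$ is \emph{$\theta$-stable} if $\theta(V)=0$ and $\theta(V')>0$ for every non-zero proper subrepresentation $V'$. A collection of metrics $h_v$ on the spaces $V_v$ is \emph{$\theta$-minimal} if
\begin{equation} \label{moment}
\sum_{a \text{ into } v} x_a x_a^*-\sum_{a \text{ out of } v} x_a^* x_a=\theta_v \quad \hbox{on $V_v$, for all $v$.}
\end{equation}
These are the equations for a minimum of the Kempf-Ness function $\sum_a |x_a|^2-\sum_v \theta_v \log \det h_v$. The following is contained in Proposition 6.5 of \cite{Kin}, which rests on \cite{KeNe}.

\begin{lemma}[King] \label{king}
Every $\theta$-stable representation has a $\theta$-minimal collection of metrics.
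\end{lemma}

The case of rational $\theta$ follows from that of integral $\theta$ on multiplying all the maps $x_a$ by one positive scalar. For the quiver with two vertices and $n$ parallel arrows, the lemma is also known as operator scaling \cite{Gur}.

\subsection{The commutator identity}

Let $S=\CC[x_1,\dots,x_n]$ with its usual grading. By a \emph{module} we will mean a graded $S$-module $M=\bigoplus_{d \geq 0} M_d$ with finite-dimensional pieces, and we write $m_d=\dim M_d$. Submodules and quotients are always graded. For $r>0$ define
$$\phi(r)=\frac{nr-1}{r+n-2}.$$
This function is strictly increasing, its derivative being $(n-1)^2/(r+n-2)^2$, and substitution gives
\begin{equation} \label{recursion}
\phi(r_d(s))=r_{d+1}(s).
\end{equation}

The next theorem measures how far the operators $x_k$ and their adjoints are from satisfying the commutation relations of creation and annihilation operators.

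\begin{theorem} \label{identity}
Let $M$ be a module, let $r>0$, and suppose $M_0$, $M_1$ and $M_2$ have metrics for which
\begin{equation} \label{balanced}
\sum_{k} x_k^* x_k=r \ \hbox{ on $M_0$} \quad \text{and} \quad \sum_{k} x_k x_k^*=1 \ \hbox{ on $M_1$ and on $M_2$.}
\end{equation}
Put $t=(n-1)/(r+n-2)$. Then, with the operators on the left acting on $M_1$,
$$\sum_{1 \leq k,l \leq n} \left| x_k^* x_l-t \, x_l x_k^*-(1-t) \delta_{kl} \right|^2=\phi(r) m_1-m_2.$$
\end{theorem}

\begin{proof}
Consider the three families of endomorphisms of $M_1$ given by
\begin{equation} \label{pqe}
p_{kl}=x_k^* x_l, \quad q_{kl}=x_l x_k^*, \quad \text{and} \quad e_{kl}=\delta_{kl}.
\end{equation}
Here $p_{kl}$ factors through $M_2$ and $q_{kl}$ factors through $M_0$. By \eqref{balanced} we have $\langle e,e \rangle=n m_1$, $\langle e,q \rangle=m_1$, and
$$\langle e,p \rangle=\sum_k \tr_{M_1}(x_k^* x_k)=\sum_k \tr_{M_2}(x_k x_k^*)=m_2.$$
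Summing first over the index that occurs in the middle of each product gives
$$\langle p,p \rangle=\sum_{k,l} \tr_{M_1}(x_l^* x_k x_k^* x_l)=m_2 \quad \text{and} \quad \langle q,q \rangle=\sum_{k,l} \tr_{M_1}(x_k x_l^* x_l x_k^*)=r m_1.$$
The remaining inner product is where we use the relation $x_k x_l=x_l x_k$:
\begin{equation} \label{cross}
\langle p,q \rangle=\sum_{k,l} \tr_{M_1}(x_l^* x_k x_l x_k^*)=\tr_{M_1}\Big( \Big(\sum_l x_l^* x_l \Big) \Big(\sum_k x_k x_k^* \Big) \Big),
\end{equation}
and by \eqref{balanced} this equals $m_2$.

Now let $v=tq+(1-t)e$. Then $\langle p,v \rangle=m_2$. Our choice of $t$ gives
$$tr+(1-t)=\phi(r)=t+(1-t)n,$$
so $\langle q,v \rangle=\langle e,v \rangle=\phi(r) m_1$, and hence $\langle v,v \rangle=\phi(r) m_1$. Therefore $|p-v|^2=m_2-2m_2+\phi(r) m_1$.
\end{proof}

\subsection{Consequences of the identity}

For a module $M$ with $M_d \neq 0$, we define its \emph{minimal growth ratio} in degree $d$ by
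$$\lambda_d(M)=\min_{0 \neq U \subseteq M_d} \frac{\dim S_1 U}{\dim U},$$
where $U$ runs over linear subspaces.

\begin{corollary} \label{one step}
If $M_d \neq 0$ and $\lambda_d(M)>0$, then $\lambda_{d+1}(M) \leq \phi(\lambda_d(M))$.
\end{corollary}

\begin{proof}
Put $r=\lambda_d(M)$ and choose a subspace $U$ of least dimension attaining the minimum. The maps $x_k:U \to S_1U$ form a representation of the quiver with two vertices and $n$ parallel arrows. We claim it is $\theta$-stable for $\theta=(-r,1)$. If $(U',W')$ is a non-zero proper subrepresentation, then $W' \supseteq S_1 U'$, so $U' \neq U$. Either $U'=0$ and $W' \neq 0$, or else $\dim W' \geq \dim S_1U'>r \dim U'$ by the choice of $U$. This proves the claim.

Give $U$ and $S_1U$ the metrics from Lemma \ref{king}, and give $S_2U$ the quotient metric. Then \eqref{balanced} holds for the module generated by $U$, regraded so that $U$ has degree $0$. Theorem \ref{identity} gives $\dim S_2U \leq \phi(r) \dim S_1U$. Since $r>0$, the subspace $S_1U$ of $M_{d+1}$ is non-zero, and the corollary follows.
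\end{proof}

The inequality $m_2 \leq \phi(m_1/m_0) m_1$ says that the quadratic form
$$\Delta(M)=n m_1^2-m_0 m_1-m_1 m_2-(n-2) m_0 m_2$$
is non-negative. If $n=3$ and $m_d=\chi(E(d))$ for a sheaf $E$ of rank $\rho$ on the projective plane, the Riemann-Roch formula shows that this form is the Bogomolov discriminant $2\rho c_2-(\rho-1)c_1^2$. A module concentrated in degrees $0,1,2$ is a representation of a quiver with three vertices, and the analog of Bogomolov's inequality holds for every $n$ and every stability parameter. We record this here, although Section 3 does not use it.

\begin{theorem} \label{bogomolov}
Let $M=M_0 \oplus M_1 \oplus M_2$ be a module with all three pieces non-zero. If $M$ is $\theta$-stable for some $\theta$, then $\Delta(M) \geq 0$.
\end{theorem}

\begin{proof}
Choose $\theta$-minimal metrics and define $p,q,e$ by \eqref{pqe}. On $M_1$ put $P=\sum_k x_k^* x_k$ and $Q=\sum_k x_k x_k^*$. By \eqref{moment} their traces are $\beta=\tr(P)=\theta_2 m_2$ and $\alpha=\tr(Q)=-\theta_0 m_0$. Both are positive, because $M_2$ and $M_1 \oplus M_2$ are proper submodules. Computing as before,
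$$\langle e,p \rangle=\beta, \quad \langle e,q \rangle=\alpha, \quad |p|^2=\beta^2/m_2, \quad |q|^2=\alpha^2/m_0.$$
The self-adjoint operators $P$ and $Q$ differ by a scalar, so they have the same traceless part. Hence \eqref{cross} gives $\langle p,q \rangle=\tr(PQ) \geq \alpha \beta/m_1$. The Cauchy-Schwarz inequality for the components of $p$ and $q$ orthogonal to $e$ now yields
$$\Big( \frac{1}{m_2}-\frac{1}{n m_1} \Big) \Big( \frac{1}{m_0}-\frac{1}{n m_1} \Big) \geq \Big( \frac{1}{m_1}-\frac{1}{n m_1} \Big)^2.$$
Clearing denominators gives $n \Delta(M) \geq 0$.
\end{proof}

\section{The growth of graded modules and the proofs of the sumset theorems}

\subsection{The growth of quotients}

From now on we fix $s$ and write $r_d=r_d(s)$. Corollary \ref{one step} concerns the most slowly growing subspace in each degree, and this subspace varies with the degree. To control a whole module, we apply the corollary to its fastest growing quotient.

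\begin{theorem} \label{modules}
Let $M$ be a module generated by $M_0$, and let $i \geq 1$. Suppose that
\begin{equation} \label{hypothesis}
\dim N_i \leq F_i(s) \dim N_0 \quad \hbox{for every quotient $N$ of $M$.}
\end{equation}
Then for every quotient $N$ of $M$ and every $j \geq i$ we have
$$\dim N_{j+1} \leq r_j \dim N_j \quad \text{and} \quad \dim N_j \leq F_j(s) \dim N_0.$$
\end{theorem}

\begin{proof}
It is enough to prove the first inequality for $j=i$. This gives \eqref{hypothesis} with $i+1$ in place of $i$, and the rest follows by induction.

Suppose that it fails. A quotient with $N_i=0$ has $N_{i+1}=0$, so the largest value $\rho$ of $\dim N_{i+1}/\dim N_i$ among quotients with $N_i \neq 0$ satisfies $\rho>r_i$. Among the quotients attaining $\rho$, choose $N$ with $\dim N_0+\cdots+\dim N_i$ as small as possible. Since $N$ is generated in degree $0$, the spaces $N_0,\dots,N_i$ are non-zero.

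For any subspace $U \subseteq N_i$, the definition of $\rho$ applied to $N/SU$ gives
$$\dim N_{i+1}-\dim S_1U \leq \rho \, (\dim N_i-\dim U).$$
Thus $\dim S_1U \geq \rho \dim U$, and $\lambda_i(N)=\rho>r_i$. Next, if $d<i$ then no non-zero $u \in N_d$ is annihilated by $S_1$, since $N/\CC u$ would contradict the choice of $N$. Thus $\lambda_d(N)>0$ for $d<i$.

By Corollary \ref{one step} and \eqref{recursion}, an inequality $\lambda_d(N) \leq r_d$ with $d<i$ would imply $\lambda_{d+1}(N) \leq r_{d+1}$, and eventually $\lambda_i(N) \leq r_i$. So $\lambda_d(N)>r_d$ for all $d<i$, and
$$\dim N_i \geq \lambda_0(N) \cdots \lambda_{i-1}(N) \dim N_0>F_i(s) \dim N_0.$$
This contradicts \eqref{hypothesis}.
\end{proof}

The hypothesis \eqref{hypothesis} holds whenever there is a number $D \leq F_i(s)$ such that
\begin{equation} \label{semistable}
m_i=D m_0 \quad \text{and} \quad \dim S_iU \geq D \dim U \quad \hbox{for all subspaces $U \subseteq M_0$.}
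\end{equation}
Indeed, if $U$ is the kernel of $M_0 \to N_0$, then $\dim N_i \leq m_i-\dim S_iU \leq D \dim N_0$. Writing $VW$ for the span of the products of elements of two subspaces of an algebra, we obtain the following.

\begin{corollary} \label{linear}
Let $V$ and $W$ be non-zero finite-dimensional subspaces of a commutative $\CC$-algebra, with $\dim W \leq n$ and $\dim VW^i \leq F_i(s) \dim V$. Then there is a non-zero subspace $U \subseteq V$ such that $\dim UW^j \leq F_j(s) \dim U$ for all $j \geq i$.
\end{corollary}

\begin{proof}
Choose $U$ minimizing $\dim UW^i/\dim U$, and let $x_1,\dots,x_n$ act on the external direct sum $\bigoplus_d UW^d$ by multiplication by elements spanning $W$. This module satisfies \eqref{semistable}.
\end{proof}

\subsection{The module of a sumset}

Write $B=\{b_1,\dots,b_n\}$, with repetitions if $|B|<n$. For a finite set $X \subseteq G$, let $M(X)$ be the module whose piece of degree $d$ has a basis of symbols $[y]$ indexed by $y \in X+dB$, with
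$$x_k [y]=[y+b_k].$$
It is generated in degree $0$, and each $x_k$ acts injectively. The following lemma says that arbitrary subspaces of $M(X)_0$ grow no more slowly than subsets of $X$.

\begin{lemma} \label{subspaces}
If $|Y+iB| \geq D|Y|$ for all $Y \subseteq X$, then $\dim S_iU \geq D \dim U$ for all subspaces $U \subseteq M(X)_0$.
\end{lemma}

\begin{proof}
Put $f(U)=\dim S_iU-D \dim U$. We have $S_i(U+U')=S_iU+S_iU'$ and $S_i(U \cap U') \subseteq S_iU \cap S_iU'$, so
$$f(U+U')+f(U \cap U') \leq f(U)+f(U').$$
Hence a sum of two subspaces minimizing $f$ again minimizes $f$, and there is a unique largest minimizer $U$.

For a character $\chi:G \to \CC^\times$, the linear automorphism $[y] \mapsto \chi(y)[y]$ of $M(X)$ conjugates $x_k$ to $\chi(b_k)x_k$. It therefore preserves $f$, and so it preserves $U$. As characters separate the points of $G$, the subspace $U$ is spanned by the vectors $[y]$ with $y$ in some subset $Y \subseteq X$. The minimum of $f$ is then $|Y+iB|-D|Y| \geq 0$.
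\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ attain $D_i$. By Lemma \ref{subspaces}, the module $M(X)$ satisfies \eqref{semistable} with $D=D_i$, and hence it satisfies \eqref{hypothesis}. The module $M(X+C)$ is the sum of its submodules $M(X+c) \cong M(X)$ for $c \in C$. So each of its quotients has a finite filtration whose successive factors are quotients of $M(X)$. Adding the inequalities for these factors shows that $M(X+C)$ satisfies \eqref{hypothesis}. Now apply Theorem \ref{modules} with $N=M=M(X+C)$.
\end{proof}

\subsection{The cases of equality}

When equality holds, the commutation relations in Theorem \ref{identity} hold exactly. We will use them to put integral barycentric coordinates on a subset of $A+B$.

\begin{proof}[Proof of Theorem \ref{equality}]
For (a), note that $B$ has distinct $d$-fold sums for all $d \leq s+j-1$. For such $d$ we may identify $dB$ with the set of vectors $\eta \in \ZZ_{\geq 0}^n$ with coordinate sum $d$. Let $Y \subseteq dB$ with $d<s+j-1$, and give the pair $(\eta,\eta+b_k)$ the weight $\eta_k+1$ for each $\eta \in Y$ and each $k$. The pairs starting at a given element of $Y$ have total weight $d+n$, and those ending at a given element of $Y+B$ have total weight at most $d+1$. Hence
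$$|Y+B| \geq \frac{d+n}{d+1} |Y|,$$
with equality for $Y=dB$. For $d=s-1,s,s+1,\dots$ these factors are $r_0,r_1,r_2,\dots$, which proves (a).

For (b), we first reduce to three consecutive degrees. Let $X$ attain $D_i$ and put $M=M(X)$. Then $m_i=F_i(s)m_0$ and $m_j \geq D_j m_0=F_j(s) m_0$. Theorem \ref{modules} gives $m_{d+1} \leq r_d m_d$ for $d \geq i$, so we must have $m_{i+1}=r_i m_i$. Applying the same theorem to $M/SU$ for subspaces $U \subseteq M_i$ shows that $\lambda_i(M)=r_i$. Since $\phi$ is strictly increasing, Corollary \ref{one step} and \eqref{recursion} give
$$\lambda_d(M) \geq r_d \quad \hbox{for all $0 \leq d \leq i$.}$$
Together with $m_i=F_i(s)m_0$, this forces $m_1=r_0m_0$.

Let $X_0 \subseteq X$ be a minimal non-empty subset with $|X_0+B|=r_0|X_0|$, and put $X_1=X_0+B$ and $X_2=X_0+2B$. The bounds on $\lambda_0(M)$ and $\lambda_1(M)$ give
\begin{equation} \label{tight}
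|Y+B|>r_0|Y| \ \hbox{ for $\emptyset \neq Y \subsetneq X_0$} \quad \text{and} \quad |X_2| \geq \phi(r_0)|X_1|.
\end{equation}

Consider the quiver whose vertex set is the disjoint union of $X_0$ and $X_1$, with an arrow from $y \in X_0$ to $y+b_k \in X_1$ for each $k$. The lines $\CC[y]$ form a representation of it. By \eqref{tight} this representation is $\theta$-stable, where $\theta=-r_0$ on $X_0$ and $\theta=1$ on $X_1$. Lemma \ref{king} therefore gives metrics on $M(X_0)_0$ and $M(X_0)_1$ in which the standard bases are orthogonal. We make the standard basis of $M(X_0)_2$ orthogonal as well, with
$$|[z]|^{-2}=\sum_{k \, : \, z-b_k \in X_1} |[z-b_k]|^{-2}.$$
In degree $1$ we have $x_k^*[y]=c_k(y)[y-b_k]$, where $c_k(y)=|[y]|^2/|[y-b_k]|^2$ if $y-b_k \in X_0$, and $c_k(y)=0$ otherwise. In degree $2$ the same formula holds with coefficients $c_k'(z)$ defined using $X_1$ in place of $X_0$. The equations \eqref{balanced} hold with $r=r_0$; in particular $\sum_k c_k(y)=1$.

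For $r=r_0$ we have $t=s/(s+1)$. By \eqref{tight}, every term of the sum in Theorem \ref{identity} is zero. Applying these operators to $[y]$ gives
\begin{equation} \label{heisenberg}
(s+1) \, c_k'(y+b_l)=s \, c_k(y)+\delta_{kl} \quad \hbox{for all $y \in X_1$ and all $k,l$.}
\end{equation}

For $y \in X_1$ define $\xi(y)=(s c_1(y),\dots,s c_n(y))$. This is a vector in $\RR_{\geq 0}^n$ with coordinate sum $s$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\RR^n$, and suppose $\xi_k(y)>0$. Then $y-b_k \in X_0$, so $y'=y-b_k+b_l$ belongs to $X_1$ for every $l$. Since $y'+b_k=y+b_l$, equation \eqref{heisenberg} shows that
\begin{equation} \label{move}
\xi(y-b_k+b_l)=\xi(y)-\epsilon_k+\epsilon_l.
\end{equation}
Taking $l \neq k$, we see that any positive coordinate may be lowered by $1$ and remain non-negative. Repeating this shows that all coordinates of $\xi(y)$ are integers. In particular $s$ is an integer.

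Fix $y \in X_1$ and put $g=y-\sum_k \xi_k(y) b_k$. Every $\eta \in \ZZ_{\geq 0}^n$ with coordinate sum $s$ can be reached from $\xi(y)$ by the moves \eqref{move}. So $g+\sum_k \eta_k b_k$ lies in $X_1$, and $\xi$ takes the value $\eta$ there. These points are therefore distinct, which means that $B$ has distinct $s$-fold sums, and hence distinct $(s-1)$-fold sums. Subtracting $b_1$ from the points with $\eta_1>0$ shows that
$$g+(s-1)B \subseteq X_0 \subseteq A.$$
Finally, using this subset of $A$ in the definition of $D_j$ gives
$$|(s+j-1)B| \geq D_j \, |(s-1)B|=F_j(s) \binom{s+n-2}{n-1}=\binom{s+j+n-2}{n-1}.$$
The right-hand side is the number of multisets of $s+j-1$ elements of $B$, so $B$ has distinct $(s+j-1)$-fold sums.
\end{proof}

\end{document}
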